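# Global renormalization and exact thresholds for invariant tori with algebraic frequency in Hamiltonian systems with two degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study invariant tori with a cubic frequency, or any irrational algebraic frequency, for a periodically forced particle. We construct two renormalization-group transformations that are defined for every value of the coupling. One follows the continued fraction of the frequency, and the other keeps a frequency vector fixed. We prove that the second converges to an integrable Hamiltonian when an analytic torus exists, and diverges exponentially otherwise. The first converges at a power rate under exactly the same condition. The two thresholds therefore coincide.

## 1. Introduction

Let $V$ be real analytic and $2\pi$-periodic in both variables, and let
$$H(p,x,t)=\tfrac12p^2+V(x,t). \tag{1}$$
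We say that (1) has an *analytic torus* with frequency $\omega\in(0,1)$ if there is a real analytic function $X(\theta,t)$, with $X-\theta$ periodic and $\partial_\theta X>0$, such that all the curves $t\mapsto X(\theta+\omega t,t)$ are motions. We speak of a *Lipschitz torus* if $X$ is only Lipschitz, with $\partial_\theta X$ bounded away from zero. Our aim is to decide by renormalization, with no smallness assumption on $V$, whether an analytic torus exists.

For cubic $\omega$, Chandre [1] defined two transformations in the framework of Koch [2]. The first is based on the continued fraction of $\omega$. The second adds a degree of freedom in order to keep the frequency vector fixed. For three frequencies he found numerically that they give the same threshold.

The expected picture is that the iterates converge to an integrable Hamiltonian when the torus exists, and diverge when it does not. This is stated as a conjecture in [4] and tested numerically as an assumption in [5]. To our knowledge, the rigorous results for Hamiltonian flows are local. They hold near integrable Hamiltonians [2,6,7] or near the critical golden mean fixed point [8]. One obstacle is that the elimination of non-resonant modes has been constructed only perturbatively. Its numerical implementation can fail while the torus still exists [5]. Rigorous criteria of a different kind come from a posteriori KAM theory [9,10].

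In this article we keep the rescalings of [1] and replace the elimination by one that can be solved globally. We obtain the following results.

- Both transformations can be iterated indefinitely for every $V$ (Theorem 1 and Sec. 3).
- For every irrational algebraic $\omega$, each of them detects exactly the existence of an analytic torus (Theorems 2 and 3). Their thresholds are therefore equal.
- The implications from the renormalization orbit to the torus also hold for the quadratic scheme used in [1], without Fourier cut-off.
- With a fixed frequency vector in three or more dimensions, the orbit of (1) cannot approach a non-trivial analytic attractor (Proposition 1).

The new elimination uses viscous Hamilton–Jacobi equations and pairs of dual eigenfunctions. These are known tools of weak KAM theory [11,12,13], and vanishing viscosity near a KAM torus was studied in [14]. Identity (13) below is a monotonicity formula of the type used in [15]. The Newton iterations follow [3,19]. What is new is the use of these tools to define a renormalization, and the determination of its domain of attraction.

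We assume throughout that for every $\gamma>1$ there is $c>0$ such that
$$|j\omega-i|\ge c|j|^{-\gamma}\qquad (i,j\in\mathbb Z,\ j\neq0). \tag{R}$$
By Roth's theorem [17], this holds for every irrational algebraic number. It also holds for almost every $\omega$.

## 2. Renormalization from the continued fraction expansion

Put $\varphi_1=x$, $\varphi_2=-t$, $A_1=p-\omega$, and write $V(\boldsymbol\varphi)$ for $V(\varphi_1,-\varphi_2)$. Then (1) is equivalent to
$$H=\boldsymbol\omega\cdot\boldsymbol A+\tfrac12(\boldsymbol\Omega\cdot\boldsymbol A)^2+V(\boldsymbol\varphi),\qquad \boldsymbol\omega=(\omega,-1),\quad \boldsymbol\Omega=(1,0). \tag{2}$$
As in [1,3], we work with Hamiltonians that are quadratic in the actions:
$$\boldsymbol\omega\cdot\boldsymbol A+\tfrac12m(\boldsymbol\varphi)z^2+g(\boldsymbol\varphi)z+f(\boldsymbol\varphi),\qquad z=\boldsymbol\Omega\cdot\boldsymbol A. \tag{3}$$
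Here $m>0$, $g$ and $f$ are smooth on $\mathbb T^d$, with $d=2$ in this section. Additive constants are dropped, so that the mean value $\langle f\rangle$ is zero.

We write $D=\boldsymbol\omega\cdot\nabla$, $\partial=\boldsymbol\Omega\cdot\nabla$ and $\|F\|_k=\max_{j\le k}\sup|\partial^jF|$. The size of (3) is measured by
$$M_k=\max(\|m\|_k,\|1/m\|_k),\qquad \Delta_k=\|g\|_k+\|f\|_k .$$
We say that a sequence $H_n$ *converges* (to the integrable Hamiltonians $\boldsymbol\omega\cdot\boldsymbol A+\frac12z^2$) if:

- for every $k$, $M_k(H_n)$ is bounded and $\Delta_k(H_n)+\|\partial m_n\|_k\to0$;
- every Fourier coefficient of $m_n-1$ tends to zero.

As in [3], the fast oscillations of $m$ along $\boldsymbol\omega$ are not removed, so $m_n$ need not tend to $1$ uniformly.

**(1) Rescaling.** Let $N\in GL_d(\mathbb Z)$, with transpose $\tilde N$, satisfy $N\boldsymbol\omega=\mu\boldsymbol\omega'$ and $N\boldsymbol\Omega=b\boldsymbol\Omega'$. Set
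$$H'(\boldsymbol A,\boldsymbol\varphi)=\lambda\mu^{-1}H(\lambda^{-1}\tilde N\boldsymbol A,N^{-1}\boldsymbol\varphi),\qquad\lambda=\mu^{-1}b^2\langle m\rangle .$$
This Hamiltonian has the form (3), with vectors $\boldsymbol\omega',\boldsymbol\Omega'$. Its coefficients, evaluated at $N^{-1}\boldsymbol\varphi$, are
$$m'=m/\langle m\rangle,\qquad g'=(b/\mu)g,\qquad f'=(b/\mu)^2\langle m\rangle f . \tag{4}$$
For $\boldsymbol\omega=(\omega,-1)$ and $\boldsymbol\Omega=(1,\alpha)$ we take, as in [1],
$$N=-\begin{pmatrix}a&1\\1&0\end{pmatrix},\qquad a=[\omega^{-1}],\qquad \mu=\omega,\qquad b=-(a+\alpha).$$
Then $\omega'=\omega^{-1}-a$ and $\alpha'=1/(a+\alpha)$.

**(2) Elimination.** Let $v,S$ be smooth on $\mathbb T^d$ with $\rho=1+\partial v>0$, and let $\boldsymbol a$ be a constant vector. Define a canonical transformation $U$ by
$$\boldsymbol\varphi'=\boldsymbol\varphi+\boldsymbol\Omega\,v(\boldsymbol\varphi),\qquad \boldsymbol A=\boldsymbol A'+(\boldsymbol\Omega\cdot\boldsymbol A')\nabla v+\nabla S+\boldsymbol a .$$
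It combines the lift of a diffeomorphism along $\boldsymbol\Omega$ with the translation by a closed one-form. Such maps form a group $\mathcal G$. With $c=\boldsymbol\Omega\cdot\boldsymbol a$ and $w=c+\partial S$, the coefficients of $H\circ U$ at $\boldsymbol\varphi'$ are
$$m'=\rho^2m,\qquad g'=Dv+\rho(g+mw),\qquad f'=f+DS+gw+\tfrac12mw^2+\text{const}. \tag{5}$$

In the quadratic scheme of [1], $U$ must cancel the modes of $g$ and $f$ in a cone. We require instead that $H\circ U$ be *reduced*, which means
$$g=0,\qquad f=\mathcal Q(m)+\text{const},\qquad \mathcal Q(m)=-\frac18\Big(\partial^2m-\frac{(\partial m)^2}{4m}\Big). \tag{6}$$
To first order around $m=1$, $g=f=0$, this multiplies the mode $f_{\boldsymbol\nu}$ by
$$\frac{(\boldsymbol\Omega\cdot\boldsymbol\nu)^4}{4(\boldsymbol\omega\cdot\boldsymbol\nu)^2+(\boldsymbol\Omega\cdot\boldsymbol\nu)^4}.$$
Thus non-resonant modes are suppressed and nearly resonant ones are kept. We denote by $\mathcal R$ the rescaling followed by this elimination, normalized by $\langle v\rangle=0$.

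**Theorem 1.** *For every $V$, all the iterates $H_n=\mathcal R^nH$ of (2) are well defined. At each step, (6) determines $c$ uniquely, and $v,S$ up to additive constants.*

We first express the iterates in the original variables. The following formulas hold for any rule that selects an element of $\mathcal G$ at each step. We call such a rule an *admissible elimination*.

The rescalings conjugate the groups $\mathcal G$ to one another. Hence $H_n$ is a rescaling of $H\circ U_n$, for some $U_n\in\mathcal G$ acting on (2). Let $m,g,f$ be the coefficients of $H\circ U_n$, and put
$$\ell_n=|b_1\cdots b_n|^{-1},\qquad T_n=|\mu_1\cdots\mu_n|^{-1}.$$
By (4), up to the linear change of angles,
$$m_n=\frac m{\kappa_n},\qquad g_n=\pm\frac{T_n}{\ell_n}g,\qquad f_n=\kappa_n\frac{T_n^2}{\ell_n^2}f,\qquad \partial_n=\pm\ell_n\partial . \tag{7}$$
Here $\kappa_n$ is the mean value of the coefficient $m$ of $H\circ U_{n-1}$, with $U_0$ the identity.

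Let $X$ be the old angle $\varphi_1$ as a function of the new angles. Then $m=(\partial X)^{-2}$ and $\langle\partial X\rangle=1$. It follows that $\min m\le1$ and, by Jensen's inequality, that $\kappa_n\ge1$. If $q_n$ are the denominators of the convergents of $\omega$, the usual recursions give $\ell_n=1/q_n$ and $q_n\le T_n\le2q_n$.

By (7), $H_n$ is reduced if and only if
$$g=0,\qquad f=\hbar^2\mathcal Q(m)+\text{const}, \tag{8}$$
with $\hbar=\hbar_n=\ell_n^2/(\kappa_nT_n)$. Theorem 1 therefore follows by induction from the next lemma.

**Lemma 1.** *For every $\hbar>0$ there is $U\in\mathcal G$ such that $H\circ U$ satisfies (8). The number $c$ is unique, and $v,S$ are unique up to constants.*

*Proof.* Put $r=\partial\rho/(2\rho)$ and $Q=\partial r+r^2$. The new coefficient $m$ is $\rho^2$, and the old derivative $\partial$ is $\rho$ times the new one. The chain rule gives $\mathcal Q(m)=-Q/2$. By (5), condition (8) becomes
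$$Dv+\rho w=0,\qquad DS+\tfrac12w^2+V+\tfrac12\hbar^2Q=\text{const}. \tag{9}$$

*Existence.* Consider the operator
$$L_c=-\hbar D+\tfrac12(\hbar\partial-c)^2+V .$$
It is parabolic and periodic in $t=-\varphi_2$. Its period map is compact and strongly positive on $C(\mathbb T)$. By the Krein–Rutman theorem (see [16]), $L_c$ and its adjoint have smooth positive eigenfunctions $\psi,\psi^*$ with the same real, algebraically simple eigenvalue $e(c)$. Simplicity makes $e(c)$ analytic in $c$. We normalize $\langle\psi\psi^*\rangle=1$.

The functions $S_+=-\hbar\log\psi$ and $S_-=\hbar\log\psi^*$ satisfy
$$DS_\pm+\tfrac12(c+\partial S_\pm)^2+V=e(c)\pm\tfrac12\hbar\,\partial^2S_\pm . \tag{10}$$
Let $\rho=\psi\psi^*$ and $S=(S_++S_-)/2$, so that $c+\partial S_\pm=w\mp\hbar r$. The half-sum of the equations (10) is the second equation of (9). Their difference is
$$D\rho+\partial(\rho w)=0. \tag{11}$$

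Evaluating (10) at the extrema of $S_+$ gives $|e(c)-c^2/2|\le\sup|V|$. So $e$ attains its minimum at some $c$ with $c^2\le4\sup|V|$. At this point,
$$0=e'(c)=\langle\psi^*(c-\hbar\partial)\psi\rangle=\langle\rho w\rangle .$$
The system $\partial v=\rho-1$, $Dv=-\rho w$ is compatible by (11), and both right-hand sides have zero mean. It therefore has a periodic solution $v$, and (9) holds.

*Uniqueness.* For any $v$ with $\rho>0$, put $w=-Dv/\rho$ and
$$\mathcal E(v)=Dw+w\partial w+\partial V+\tfrac12\hbar^2\partial Q. \tag{12}$$
Solutions of (9) satisfy $\mathcal E(v)=0$. For any two functions $v_1,v_2$, we claim that
$$\big\langle(v_1-v_2)(\mathcal E(v_1)-\mathcal E(v_2))\big\rangle=\tfrac12\big\langle(\rho_1+\rho_2)\big[(w_1-w_2)^2+\hbar^2(r_1-r_2)^2\big]\big\rangle . \tag{13}$$
Indeed, after integration by parts, the first two terms of (12) contribute
$$\big\langle(\rho_1w_1-\rho_2w_2)(w_1-w_2)-\tfrac12(\rho_1-\rho_2)(w_1^2-w_2^2)\big\rangle=\tfrac12\big\langle(\rho_1+\rho_2)(w_1-w_2)^2\big\rangle .$$
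The last term contributes $-\frac12\hbar^2\langle(\rho_1-\rho_2)(Q_1-Q_2)\rangle$. Using $\partial\rho_i=2r_i\rho_i$, we find
$$\langle\rho_1(Q_1-Q_2)\rangle=-\langle\rho_1(r_1-r_2)^2\rangle,\qquad \langle\rho_2(Q_1-Q_2)\rangle=\langle\rho_2(r_1-r_2)^2\rangle .$$
This proves (13).

Two solutions thus have the same $w$ and the same $r$. The ratio $\rho_1/\rho_2$ is annihilated by $\partial$ and, by (11), also by $D$. Since the components of $\boldsymbol\omega$ are rationally independent, this ratio is constant, hence equal to $1$. Then $c=\langle w\rangle$ is determined, and (9) determines $v$ and $S$ up to constants. ∎

## 3. Renormalization with a fixed frequency vector

Let $\omega$ be algebraic and $d\ge3$. We regard (2) as a Hamiltonian with $d$ degrees of freedom, with
$$\boldsymbol\omega=(\omega,-1,\omega_3,\dots,\omega_d),\qquad\boldsymbol\Omega=(1,0,\dots,0).$$
We assume that the components of $\boldsymbol\omega$ are rationally independent. We also assume that some $N\in GL_d(\mathbb Z)$, with spectral radius $\Lambda$, satisfies
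$$N\boldsymbol\omega=\mu\boldsymbol\omega,\qquad|\mu|\Lambda<1. \tag{14}$$
For $d=3$, the inequality says exactly that $\mu$ is the only eigenvalue in the closed unit disk.

Such data exist for every irrational algebraic $\omega$, by the construction of [2]. Complete $(\omega,-1)$ to a rational basis of a real number field of degree $d\ge3$. By Dirichlet's unit theorem, this field is generated by a Pisot unit. A power $1/\mu$ of this unit preserves the $\mathbb Z$-module spanned by the basis. Let $N$ be the matrix of multiplication by $\mu$. Its $d-1\ge2$ other eigenvalues have moduli larger than one, with product $1/|\mu|$. This gives (14).

**(1) Rescaling.** We use (4) with $\boldsymbol\omega'=\boldsymbol\omega$ and $b=\|N\boldsymbol\Omega\|$.

Let $P$ be the minimal polynomial of $\mu$. The rational matrix $P(N)$ annihilates $\boldsymbol\omega$, so $P(N)=0$. Hence $N$ is diagonalizable, and every non-zero rational vector has a component in each eigenspace. Consequently
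$$\ell_n\asymp\Lambda^{-n},\qquad T_n=|\mu|^{-n}\asymp\ell_n^{-\beta},\qquad \beta=\frac{\log(1/|\mu|)}{\log\Lambda}>1. \tag{15}$$

**(2) Elimination.** We again impose (6). The solution constructed in Lemma 1 depends only on $\varphi_1,\varphi_2$, and the uniqueness proof is valid on $\mathbb T^d$. So Theorem 1 and (7) hold for this transformation too.

We now call an elimination *admissible* if it selects elements of $\mathcal G$ whose functions $v,S$ have, at step $n$, their modes in the lattice
$$\Gamma_n=\tilde N^{-n}(\mathbb Z^2\times\{\boldsymbol 0\}).$$
This means that $U_n$ involves only $\varphi_1$ and $\varphi_2$. The quadratic scheme of [1,3] is admissible whenever its Newton iteration converges to a smooth map. Indeed, its generating functions are affine in $z$, and are built from $m,g,f$ by products and Fourier multipliers.

**Proposition 1.** *Let $1<\vartheta<(|\mu|\Lambda)^{-1/2}$. There is $c>0$ such that $|\boldsymbol\nu|\ge c\vartheta^n$ for all $n$ and all non-zero $\boldsymbol\nu\in\Gamma_n$.*

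*Proof.* The vector $\boldsymbol\nu_0=\tilde N^n\boldsymbol\nu$ lies in $\mathbb Z^2\times\{\boldsymbol0\}$, and $|\boldsymbol\nu_0|\le C\Lambda^n|\boldsymbol\nu|$. By (R),
$$C|\boldsymbol\nu|\ge|\boldsymbol\omega\cdot\boldsymbol\nu|=|\mu|^{-n}|\boldsymbol\omega\cdot\boldsymbol\nu_0|\ge c\,(|\mu|\Lambda^\gamma)^{-n}|\boldsymbol\nu|^{-\gamma}.$$
It suffices to take $\gamma$ close to $1$. ∎

*Remark.* The proposition also applies to the version of [1] that acts on general analytic Hamiltonians $\boldsymbol\omega\cdot\boldsymbol A+V_n(z,\boldsymbol\varphi)$, because their modes lie in $\Gamma_n$ as well. Suppose that $|V_n|\le M$ for $|z|<s$ and $|\mathrm{Im}\,\boldsymbol\varphi|<2s$. Then Cauchy's estimates give
$$|V_n-\langle V_n\rangle|\le CM\exp(-c\vartheta^n)\qquad\text{for }|z|<s,\ |\mathrm{Im}\,\boldsymbol\varphi|<s .$$
So every limit point of the orbit in such a space is integrable. The orbit of (2) cannot approach a non-trivial fixed point, cycle or attractor, in contrast with the golden mean case $d=2$ [8]. With a Fourier cut-off $L$, all non-zero modes disappear after $O(\log L)$ steps.

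## 4. Results on the thresholds

**Theorem 2 (continued fraction).** *Let $\omega$ satisfy (R), and let $H_n$ be the iterates of Sec. 2.*

*(a) If an analytic torus exists, then $H_n$ converges, and $\Delta_k(H_n)=O(q_n^{-2})$ for every $k$.*

*(b) For every $\delta\in(0,1]$ there is $k$ with the following property. If, along a subsequence, $M_k(H_n)$ is bounded and $\Delta_k(H_n)\le q_n^{-\delta}$, then an analytic torus exists.*

*(c) If no Lipschitz torus exists, then $M_0(H_n)+\Delta_1(H_n)\to\infty$.*

*Parts (b) and (c) hold for every admissible elimination.*

**Theorem 3 (fixed frequency vector).** *Let $\omega$ be algebraic, assume (14), and let $H_n$ be the iterates of Sec. 3. There are an integer $k_0$ and a number $\chi>0$, depending only on $N$, such that the following holds.*

*(a) If an analytic torus exists, then $H_n$ converges, and $\Delta_k(H_n)=O(\Lambda^{-2n})$ for every $k$.*

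*(b) Otherwise, $M_{k_0}(H_n)+\Delta_{k_0}(H_n)\ge e^{\chi n}$ for all large $n$.*

*Part (b) holds for every admissible elimination.*

**Corollary.** *For irrational algebraic $\omega$, the following are equivalent:*

- *an analytic torus exists;*
- *the iterates with a fixed frequency vector converge;*
- *the continued fraction iterates converge, with $\Delta_k(H_n)=O(1/q_n)$ for every $k$.*

*In any family of potentials, the two transformations therefore have the same threshold. It does not depend on $d$, on the added frequencies, or on $N$.*

The proofs take place on $\mathbb T^2$, with $D=\omega\partial_1-\partial_2$ and $\partial=\partial_1$. For $X$ with $X-\varphi_1$ periodic, set
$$\xi=\partial X,\qquad E(X)=D^2X+V_x(X),$$
where $V_x(X)$ stands for $(\partial_1V)(X,\varphi_2)$. An analytic torus is an analytic solution of $E(X)=0$ with $\xi>0$. Integration by parts and differentiation of $E$ give the classical identities [19]
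$$\langle\xi E\rangle=0,\qquad \xi\,E'(X)[\xi y]=D(\xi^2Dy)+\xi y\,\partial E. \tag{16}$$
If $F$ has zero mean, $D^{-1}F$ denotes the solution of $DS=F$ with zero mean.

### 4.1. Convergence when the torus exists

**Lemma 2.** *Let $X_*$ be an analytic torus, and let $\varphi_1+v_*$ be its inverse in the first variable. Shift the parametrization so that $\langle v_*\rangle=0$. As $\hbar\to0$, the solution $v$ of Lemma 1 with $\langle v\rangle=0$ tends to $v_*$ in every $C^j(\mathbb T^2)$.*

*Proof. Approximate solutions.* Let $X$ be the inverse of $\varphi_1+v$. In the new angles, $D+w\partial$ becomes $D$ and $\omega+w$ becomes $DX$. Hence $\xi\mathcal E(v)$ becomes
$$\Phi(X,\hbar)=\xi E(X)-\hbar^2\partial\mathcal Q(\xi^{-2}),$$
which always has zero mean.

By (16), the derivative of $\Phi(\cdot,0)$ at $X_*$ in the direction $\xi_*y$ is $D(\xi_*^2Dy)$. For smooth $F$ with zero mean, the equation $D(\xi_*^2Dy)=F$ has the smooth solution
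$$y=D^{-1}\big[\xi_*^{-2}(D^{-1}F+\text{const})\big],$$
where the constant gives the bracket zero mean.

We can therefore solve $\Phi=0$ order by order in $\hbar^2$. For each $p$ we obtain a polynomial $X^a=X_*+O(\hbar^2)$ with $\Phi(X^a,\hbar)=O(\hbar^{2p})$. The corresponding function $v^a$ tends to $v_*$ in every $C^j$, and $\sup|\mathcal E(v^a)|\le C\hbar^{2p}$.

*Bounds on the exact solution.* By (10), the functions $u_\pm=c+\partial S_\pm$ solve
$$Du+u\partial u+\partial V=\pm\tfrac12\hbar\,\partial^2u .$$
Differentiate this equation, and evaluate it at a maximum of $\partial u_+$ or a minimum of $\partial u_-$. This gives $\pm\partial u_\pm\le(\sup|\partial^2V|)^{1/2}$. The mean of $u_\pm$ over $\varphi_1$ is the bounded number $c$, so $u_\pm$ is bounded uniformly in $\hbar$.

In the variables $\boldsymbol\varphi/\hbar$, the function $u_\pm$ is a bounded solution of a Burgers equation with viscosity $1/2$ and uniformly smooth forcing. Interior parabolic estimates [20] bound all its derivatives. Since $u_\pm=w\mp\hbar r$, we obtain
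$$\|w\|_{C^j}+\hbar\|r\|_{C^j}\le C_j\hbar^{-j}.$$
Moreover $\partial v=\rho-1$ and $Dv=-\rho w$ are bounded in $L^1$. So $v$ is bounded in $L^1$.

*Comparison.* Apply (13) to $v$ and $v^a$. Since $\rho^a$ is bounded below,
$$\|w-w^a\|_{L^2}+\hbar\|r-r^a\|_{L^2}\le C\hbar^p .$$
We now use $\|F\|_{H^j}^2\le\|F\|_{L^2}\|F\|_{H^{2j}}$ with $p>2j+2$. It follows that $w\to w_*$ and $r\to r_*$ in every Sobolev norm.

The density $\rho$ is determined by $\partial\log\rho=2r$ and $\int\rho\,d\varphi_1=2\pi$. So $\rho$ converges in every $C^j$. The same then holds for $\partial v$ and $Dv$, and hence for $v$. ∎

*Proof of Theorems 2(a) and 3(a).* Since $\kappa_n\ge1$, we have $\hbar_n\to0$. By Lemma 2, the coefficient $m$ of $H\circ U_n$ tends to $m_*=(\partial X_*)^{-2}$ in every $C^j$, up to translations. In particular $\kappa_n\to\langle m_*\rangle$.

By (7), $M_k(H_n)$ is bounded, and $\partial_n^jm_n=O(\ell_n^j)$ for $j\ge1$. Since $H_n$ is reduced, (6) gives $\Delta_k(H_n)=O(\ell_n^2)$.

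Finally, $\langle m_n\rangle\to1$. For $\boldsymbol\nu\ne\boldsymbol0$, the coefficient $(m_n)_{\boldsymbol\nu}$ equals $m_{\boldsymbol\nu_n}/\kappa_n$, where $\boldsymbol\nu_n$ is an integer vector with
$$0\ne\boldsymbol\omega\cdot\boldsymbol\nu_n=\pm T_n^{-1}\boldsymbol\omega_n\cdot\boldsymbol\nu\to0 .$$
Thus $|\boldsymbol\nu_n|\to\infty$, and this coefficient tends to zero. ∎

### 4.2. Existence of the torus from a single iterate

For $0<\ell<1$, put $|F|_k=\max_{j\le k}\ell^j\sup|\partial^jF|$.

**Proposition 2.** *Let $1<\gamma\le3/2$ and $0<\delta\le1$. There are $k$ and $\zeta\in(0,\delta)$, depending only on $\delta$, and $\ell_0>0$, with the following property. Suppose that for some $\ell<\ell_0$ and some $U\in\mathcal G$ on $\mathbb T^2$, the coefficients of $H\circ U$ satisfy*
$$|m^{\pm1}|_k\le\ell^{-\zeta},\qquad|g|_k\le\ell^{1+\gamma+\delta},\qquad|f|_k\le\ell^{2+2\gamma+\delta}.$$
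*Then an analytic torus exists.*

*Proof.* Put $K=120$ and $\zeta=\delta/(10K)$. Constants $C$ are independent of $\ell$ and $U$, and $\ell$ is taken small.

*Step 1: small divisors.* We claim that
$$|D^{-1}F|_{k-2}\le C\ell^{-\gamma}|F|_k. \tag{17}$$
Expand $F$ and $S=D^{-1}F$ in Fourier series in $\varphi_1$. The coefficients solve $ij\omega\hat S_j-\hat S_j'=\hat F_j$. Hence $|\hat S_0|\le2\pi\sup|F|$ and
$$|\hat S_j|\le\frac1{4\,\mathrm{dist}(j\omega,\mathbb Z)}\int_0^{2\pi}|\hat F_j|\,d\varphi_2\qquad(j\ne0). \tag{18}$$

We use Rüssmann's argument [18]. The points $j\omega$ with $|j|<2J$ are $cJ^{-\gamma}$-separated modulo $1$. Therefore
$$\sum_{0<|j|<2J}\mathrm{dist}(j\omega,\mathbb Z)^{-2}\le CJ^{2\gamma}.$$
By the Cauchy–Schwarz inequality and Parseval's identity, the modes with $J\le|j|<2J$ contribute at most $CJ^\gamma\min(1,(J\ell)^{-2})|F|_2$ to $\sup|S|$. The sum over dyadic $J$ is at most $C\ell^{-\gamma}|F|_2$, because $\gamma<2$. Applying this to the derivatives $\partial^iF$ proves (17).

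*Step 2: finitely many Newton steps.* Suppose that
$$|m^{\pm1}|_k\le B,\qquad|g|_k\le\eta\ell^{1+\gamma},\qquad|f|_k\le\eta\ell^{2+2\gamma}.$$
In (5), take $S=-D^{-1}f$. Choose $c$ so that $G=g+mw$ has zero mean, and take $v=-D^{-1}G$. By (17),
$$|w|_{k-3}\le CB\eta\ell^{1+\gamma},\qquad|G|_{k-3}\le CB^2\eta\ell^{1+\gamma},\qquad|v|_{k-5}\le CB^2\eta\ell .$$
The new coefficients are
$$m'=(1+\partial v)^2m,\qquad g'=G\,\partial v,\qquad f'=gw+\tfrac12mw^2+\text{const}.$$
If $B^2\eta$ is small, the change of angle is close to the identity in the variable $\varphi_1/\ell$. It then changes the norm $|\cdot|_{k-6}$ by a bounded factor. So $(k,B,\eta)$ is replaced by $(k-6,CB,CB^4\eta^2)$.

We start from $B=\ell^{-\zeta}$ and $\eta=\ell^\delta$. Since $4\zeta<\delta/2$, each step replaces $\eta$ by at most $\eta^{3/2}$. Fix $i$ with $\delta(3/2)^i\ge K$, and let $k=K+6i$. After $i$ steps we have a new $U\in\mathcal G$ with $|m^{\pm1}|_K\le C\ell^{-\zeta}$.

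Since $\xi=\partial X=m^{-1/2}$, the chain rule bounds $|\xi^{\pm1}|_K$ by $C\ell^{-2K\zeta}$. Therefore
$$|\xi^{\pm1}|_K\le\ell^{-1},\qquad|g|_K\le\ell^K,\qquad|f|_K\le\ell^K. \tag{19}$$

*Step 3: return to the potential $V$.* In the new variables, $x=X$ and $p=Y+z/\xi$ for a smooth periodic function $Y$. On $z=0$, the equations of motion are $\dot{\boldsymbol\varphi}=\boldsymbol\omega+g\boldsymbol\Omega$ and $\dot z=-\partial f$. Comparing them with $\dot x=p$ and $\dot p=-V_x$, we get
$$DX-Y=F_1:=-g\xi,\qquad DY+V_x(X)=F_2:=\xi^{-1}\partial f-g\,\partial Y .$$

To bound $\partial Y$, fix $\varphi_2$ and solve $\dot\Theta=\omega+g(\Theta,\varphi_2-t)$ with $\Theta(0)=\theta$. The curve $x(t)=X(\Theta(t),\varphi_2-t)$ satisfies
$$\dot x=Y,\qquad\ddot x=-V_x+\xi^{-1}\partial f. \tag{20}$$
For $0\le t\le1$, the derivative $\partial_\theta\Theta$ is bounded. So (19) and (20) show that $\partial_\theta x$ and $\partial_\theta\ddot x$ are $O(\ell^{-1})$. By Taylor's formula, $\partial Y=\partial_\theta\dot x(0)$ is $O(\ell^{-1})$ as well. Hence
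$$|F_1|_2\le C\ell^{K-1},\qquad\sup|F_2|\le C\ell^{K-2}.$$

Let $y=D^{-1}(F_1-\langle F_1\rangle)$. Then $\sup|y|\le C\ell^{K-3}$ by (17), and
$$D^2(X-y)=F_2-V_x(X).$$

We now smooth in $\varphi_1$ at the scale $s=\ell^4$. Let $\mathcal S$ multiply the $j$-th mode by $\phi(sj)$, where $\phi$ is smooth, even, compactly supported and equal to $1$ near $0$. This operator commutes with $D$. It satisfies the standard bounds
$$\sup_{|\mathrm{Im}\,\varphi_1|\le s}|\partial^i\mathcal SF|\le Cs^{-i}\sup|F|,\qquad\sup|\mathcal SF-F|\le Cs^i\sup|\partial^iF|.$$
Put $X_0=\varphi_1+\mathcal S(X-\varphi_1-y)$.

By (19), $\sup|\partial^jX|\le\ell^{-j}$ for $1\le j\le K$, and $\ell\le\xi\le\ell^{-1}$. On the strip $|\mathrm{Im}\,\varphi_1|\le s$, the function $\partial X_0$ differs from $\xi(\mathrm{Re}\,\varphi_1,\varphi_2)$ by at most $C(s\ell^{-2}+s^{-1}\ell^{K-3})=O(\ell^2)$. On this strip we therefore have
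$$|(\partial X_0)^{\pm1}|\le2/\ell,\qquad|\mathrm{Im}\,X_0|\le2\ell^3 .$$
In particular,
$$E(X_0)=\mathcal SF_2-\mathcal S[V_x(X)]+V_x(X_0)$$
is defined and bounded by $C$ on the strip.

On the real torus, smoothing changes $X$ and $V_x(X)$ by $O((s/\ell)^K)$. So $|E(X_0)|\le C\ell^{K-3}$ there. The three lines theorem now gives
$$|E(X_0)|\le C\ell^{(K-3)/2}\le\ell^{58}\qquad\text{for }|\mathrm{Im}\,\varphi_1|\le s/2 .$$

*Step 4: analytic iteration.* By (18), $D^{-1}$ has norm at most $Ch^{-3}$ on bounded functions analytic in $\varphi_1$, if the width of the strip is reduced by $h\le1$.

Suppose that $X$ satisfies $|\xi^{\pm1}|\le4/\ell$ and $|E|\le\varepsilon$ on a strip. Set
$$W=-D^{-1}(\xi E)+\text{const},\qquad y=D^{-1}(W/\xi^2),$$
with the constant fixed by $\langle W/\xi^2\rangle=0$. This constant is a weighted average of $D^{-1}(\xi E)$ over the real torus, so it obeys the same bound. Thus $|\xi y|\le Ch^{-6}\ell^{-4}\varepsilon$.

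By (16), $E(X+\xi y)=y\,\partial E+O(|\xi y|^2)$. This is at most $Ch^{-12}\ell^{-8}\varepsilon^2$ after a loss of width $3h$.

We iterate from $X_0$ with $h_i=2^{-i}\ell^4/24$. The errors satisfy $\varepsilon_{i+1}\le C2^{12i}\ell^{-56}\varepsilon_i^2$, so $\varepsilon_i\le2^{-12i}\ell^{58}$ by induction. The corrections to $X$ and $\xi$ add up to $O(\ell^{26})$, so the hypotheses persist.

The iterates and their second derivatives $D^2X_i=E(X_i)-V_x(X_i)$ converge uniformly for $|\mathrm{Im}\,\varphi_1|\le s/4$. By interpolation, so do the $DX_i$. The limit solves $E(X)=0$ with $\partial X>0$, and $X$ and $DX$ are analytic in $\varphi_1$ at $\varphi_2=0$. The flow of (1) is analytic in time and in the initial data. Hence $X$ is analytic in both variables. ∎

### 4.3. End of the proofs

Take any admissible elimination, and write $M_k,\Delta_k$ for their values at $H_n$. Since $\min m\le1$, formula (7) gives $1\le\kappa_n\le M_0$. With $\ell=\ell_n$, it follows that
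$$|m^{\pm1}|_k\le M_k^2,\qquad|g|_k\le\frac{\ell_n}{T_n}\Delta_k,\qquad|f|_k\le\frac{\ell_n^2}{T_n^2}\Delta_k. \tag{21}$$

*Proof of Theorem 2(b).* Here $T_n\ge1/\ell_n$. Along the subsequence, (21) gives $|g|_k\le\ell^{2+\delta}$ and $|f|_k\le\ell^{4+\delta}$, while $|m^{\pm1}|_k$ is bounded. Apply Proposition 2 with $\gamma=1+\delta/4$, and with $\delta/2$ in place of $\delta$. ∎

*Proof of Theorem 3(b).* By (15), we can choose $\gamma\in(1,3/2]$ and $\delta\in(0,1]$ with $\gamma+2\delta\le\beta$. Let $k_0$ and $\zeta$ be given by Proposition 2.

Suppose that $M_{k_0}+\Delta_{k_0}\le\ell_n^{-\zeta/2}$ for infinitely many $n$. Then (15) and (21) give the hypotheses of Proposition 2 for some large $n$, and an analytic torus exists. In the absence of such a torus, we therefore have
$$M_{k_0}+\Delta_{k_0}>\ell_n^{-\zeta/2}\ge c\Lambda^{\zeta n/2}$$
for all large $n$. ∎

*Proof of Theorem 2(c).* Suppose that $M_0+\Delta_1$ is bounded along a subsequence, and let $X_n$ be associated with $U_n$. By (21), $\partial X_n$ is bounded above and away from zero, and $\sup|g|+\sup|\partial f|\to0$.

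The curves (20) then satisfy, locally uniformly in $t$,
$$\ddot x=-V_x+o(1),\qquad x(t)=X_n(\theta+\omega t,\varphi_2-t)+o(1).$$
The difference $x(2\pi)-x(0)=X_n(\Theta(2\pi),\varphi_2)-X_n(\theta,\varphi_2)$ is bounded, and so is $\ddot x$. Hence $\dot x$ is bounded on bounded intervals.

After adding multiples of $2\pi$, a subsequence of $X_n$ therefore converges uniformly to a Lipschitz function $X$, with $\partial X$ bounded away from zero. The curves $X(\theta+\omega t,\varphi_2-t)$ solve $\ddot x=-V_x$. So $X$ is a Lipschitz torus. ∎

The Corollary follows from parts (a) and (b) of the two theorems.

### 4.4. Spiral mean, Tribonacci and $\tau$-mean tori

We apply the results to the three cases considered in [1], for the potential $V=-\varepsilon(\cos x+\cos(x-t))$.

*Spiral mean torus.* Let $\sigma^3=\sigma+1$ and $\boldsymbol\omega=(\sigma^{-1},-1,\sigma^{-2})$. The matrix of [1] has $\mu=\sigma^{-1}$ and $\Lambda=\sigma^{1/2}$, so (14) holds with $\beta=2$. Our two thresholds are equal, and they do not change with the choice of the third frequency. Both facts were observed numerically in [1] for the cone elimination.

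*Tribonacci torus.* Let $\varsigma^3=\varsigma^2+\varsigma+1$ and $\boldsymbol\omega=(\varsigma^{-1},-1,\varsigma^{-2})$. Then $\mu=\varsigma^{-1}$ and $\Lambda=\varsigma^{1/2}$. Again $\beta=2$, and the same conclusions hold.

*$\tau$-mean torus.* Let $\tau=2\cos(2\pi/7)$. For $\boldsymbol\omega=(\tau^{-1},-1,\tau+1)$, the matrix of [1] has $\mu=(1+\tau)^{-1}$ and $\Lambda=1+\tau^{-1}$. Thus $|\mu|\Lambda=\tau^{-1}<1$, and Theorem 3 applies. The other matrix tried in [1] has $|\mu|\Lambda=1+\tau^{-1}>1$. It violates (14), and it is the one for which [1] reports a spurious threshold.

*Remark.* Liouville's inequality gives only $\gamma=2$ for a cubic number, whereas the proof of Theorem 3 needs $\gamma<\beta$, and $\beta\le2$ in these examples. This is why we use Roth's theorem. As a result, the constant $\ell_0$ is not effective.

## 5. Conclusion

With the elimination (6), both renormalization transformations are defined at all couplings. For every irrational algebraic frequency, each of them characterizes the existence of an analytic torus. With a fixed frequency vector, the only alternative to convergence is exponential divergence.

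For the cone elimination of [1] we have proved only the implications from the orbit to the torus. Its convergence for every potential with an analytic torus is not claimed, and the numerical values of [1] are not certified. We also do not show that the couplings with an analytic torus form an interval, or that no less regular torus survives beyond the threshold.
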